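\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Besov spaces and deep networks with weight decay]
{Sharp Besov embeddings and metric entropy for deep ReLU networks with weight decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A46; Secondary 46E35, 62G08, 68T07}
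\keywords{Besov space, deep neural network, weight decay, embedding theorem, metric entropy}

\begin{document}

\begin{abstract}
Let $\W_L$ be the function space generated by weight decay on ReLU networks with $L$ hidden layers and unrestricted width, on a bounded Lipschitz domain $\Omega\subset\R^d$ with $d\geq3$. For every $L\geq2$ we prove that $B^s_{p,q}(\Omega)\hookrightarrow\W_L$ when
\[
s>\max\Bigl\{1+\frac dp,\ 2+\frac{d-1}p,\ s_*\Bigr\},
\qquad s_*=\frac d2+\frac6{d+3},
\]
and that this threshold is sharp. The entropy numbers of the unit ball of $\W_L$ have order $n^{-s_*/d}$ up to logarithms. Thus a second hidden layer lowers the shallow index $(d+3)/2$, and further layers leave it unchanged. For Besov balls below the threshold we determine the approximation exponent under a weight budget and the estimation exponent of least squares with weight decay. For $L\geq2$, this estimator attains the minimax exponent when $p=\infty$ and misses it when $p\leq2$, however it is tuned. The proofs combine a randomized factorization of wavelet sums with an entropy induction for vector-valued networks.
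\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Neural networks are usually trained with more parameters than data and with a penalty on the sum of the squared weights, known as weight decay. In this regime the accuracy of a network is limited by the size of its weights. One would therefore like to know which functions have small weight decay, how large this class is, and how the answers depend on depth.

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $\sigma(t):=\max\{t,0\}$, and write $\bar x:=(x,1)$. A network with $L\geq1$ hidden layers is a real-valued function
\[
x\longmapsto W_L\sigma\bigl(W_{L-1}\cdots\sigma(W_0\bar x)\bigr),
\]
where the matrices have arbitrary finite sizes. Biases in later layers can be supplied by constant neurons. Let $\mathcal N_L$ consist of the networks whose Frobenius norms satisfy $\prod_{l=0}^L\|W_l\|_F\leq1$, and let $\K_L$ be its closure in $C(\overline\Omega)$. We set
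\[
\|f\|_{\W_L}:=\inf\{t>0:f\in t\K_L\},\qquad
\W_L:=\{f:\|f\|_{\W_L}<\infty\}.
\]
By homogeneity of $\sigma$ and the arithmetic--geometric mean inequality, the least penalty $\sum_l\|W_l\|_F^2$ with which $f$ can be approximated arbitrarily well is $(L+1)\|f\|_{\W_L}^{2/(L+1)}$. The sublevel sets of weight decay are thus the dilates $M\K_L$.

The space $\W_1$ is the shallow ReLU variation space \cite{NTS,Savarese,Ongie}. Mao, Siegel, and Xu \cite{MSX} proved that it contains $H^{(d+3)/2}$, and Li and Wang \cite{LW} found the sharp threshold $s=1+d/p$ for $B^s_{p,q}\hookrightarrow\W_1$ when $p\leq1$. Siegel and Xu \cite{SX} showed that the entropy numbers of $\K_1$ in $L^2$ have order $n^{-1/2-3/(2d)}$. Corresponding approximation and estimation rates appear in \cite{PN,YZ1,YZ2}.

Much less is known for $L\geq2$. Separations between one and two hidden layers were proved in \cite{Ongie,Parkinson}, and related infinite-width spaces were constructed in \cite{EW,Chen,NN}. Width-independent Rademacher bounds \cite{NTS,GRS} correspond to the entropy exponent $1/2$, while the available lower bounds are inherited from the shallow case; compare \cite{NN}. Under a bound $M$ on the path norm, which is dominated by the product of the Frobenius norms, Jiao, Wang, and Yang \cite{JWY} approximated H\"older functions of order $s$ with error $M^{-s/(d+1)}$. They also proved the lower bound $M^{-2s/(d-2s)}$ for $s<d/2$. Yang and Zhou \cite{YZ1} obtained the better rate $M^{-2s/(d+3-2s)}$ with one hidden layer, and Li and Yang \cite{LY} ask whether deep norm-constrained networks can improve on the shallow rates.

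We determine the sharp exponents for weight decay at every fixed depth. Put
\begin{equation}\label{eq:sL}
s_1:=\frac{d+3}2,\qquad s_L:=\frac d2+\frac6{d+3}\quad(L\geq2),
\end{equation}
and
\[
S_L(p):=\max\Bigl\{1+\frac dp,\ 2+\frac{d-1}p,\ s_L\Bigr\}.
\]
The case $L=1$ is included below for comparison. We know of no earlier sharp result of this kind for $\W_L$ with $L\geq2$.

\begin{theorem}\label{thm:embedding}
Let $d\geq3$, $L\geq1$, $s>0$, and $0<p,q\leq\infty$. The embedding $B^s_{p,q}(\Omega)\hookrightarrow\W_L$ holds if $s>S_L(p)$ and fails if $s<S_L(p)$.
\end{theorem}

A second hidden layer lowers the threshold exactly when $p>2$. In dimension three, for example, the critical H\"older smoothness drops from $3$ to $5/2$. The theorem also shows that the scaling line $s=1+d/p$ of \cite{LW} does not extend to $p>1$ at any depth.

The main difficulty is to show that further layers give no improvement. This follows from our second result. Let $\varepsilon_n(\K)_X$ be the infimum of the radii for which $2^n$ balls of $X$ cover $\K$.

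\begin{theorem}\label{thm:entropy}
Let $d\geq3$ and $L\geq1$. There is $C=C(d,L)$ such that, for $1\leq r\leq\infty$ and $n\geq2$,
\[
n^{-s_L/d}\lesssim\varepsilon_n(\K_L)_{L^r(\Omega)}\lesssim n^{-s_L/d}(\log n)^C.
\]
\end{theorem}

Below the embedding threshold, the weights must grow as the error decreases. Let $U$ be the unit ball of $B^s_{p,q}(\Omega)$ and define
\[
M_L(\delta):=\sup_{f\in U}\ \inf\bigl\{\|g\|_{\W_L}:\|f-g\|_{L^r(\Omega)}\leq\delta\bigr\}.
\]

\begin{theorem}\label{thm:approx}
Let $d\geq3$, $L\geq1$, $0<p,q\leq\infty$, $1\leq r\leq\infty$, and $d(1/p-1/r)_+<s<S_L(p)$. Set
\begin{equation}\label{eq:beta}
\beta:=\max\left\{\frac{1+d/r}{s-d(1/p-1/r)},\
\frac{2+(d-1)/r}{s-(d-1)(1/p-1/r)},\ \frac{s_L}s\right\}.
\end{equation}
Then $\beta>1$ and, for all sufficiently small $\delta>0$,
\[
\delta^{1-\beta}|\log\delta|^{-C}\lesssim M_L(\delta)\lesssim\delta^{1-\beta}|\log\delta|^C.
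\]
\end{theorem}

In particular, the uniform error on a H\"older ball under the budget $M$ is $M^{-s/(s_L-s)}$ up to logarithms. For $L\geq2$, this is smaller than the shallow error by a power of $M$.

As an application, consider the white noise model with sample size $N$. We observe $Y(g)=\langle f,g\rangle+N^{-1/2}\xi(g)$, where $\xi$ is the isonormal Gaussian process on $L^2(\Omega)$. The least squares estimator with budget $M$ is any
\[
\widehat f_M\in\operatorname*{arg\,max}_{g\in M\K_L}
\bigl\{2Y(g)-\|g\|_{L^2}^2\bigr\}.
\]
A global optimizer of the problem penalized by weight decay, with any penalty parameter, has this form for some $M\geq0$.

\begin{theorem}\label{thm:stat}
Under the assumptions of Theorem~\ref{thm:approx} with $r=2$, let $\gamma:=2s_L/(2s_L+\beta d)$. As $N\to\infty$, both
\[
\inf_{M\geq0}\ \sup_{f\in U}\ \E\|\widehat f_M-f\|_{L^2}^2
\qquad\text{and}\qquad
\sup_{f\in U}\ \E\inf_{M\geq0}\|\widehat f_M-f\|_{L^2}^2
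\]
equal $N^{-\gamma+o(1)}$.
\end{theorem}

\begin{remark}
The minimax exponent on $U$ is $2s/(2s+d)$ \cite{DJ}. Weight decay attains it precisely when the last entry of \eqref{eq:beta} is maximal. This is so for $p=\infty$, but never for $L\geq2$ and $p\leq2$, even if $M$ is chosen with knowledge of $f$. On the Sobolev ball of $H^s$ with $s<s_1$, we have
\[
\gamma=\frac{2s}{2s+d\,s_1/s_L},
\]
so one hidden layer gives the minimax exponent and every greater depth gives a smaller one. The positive results on spatial adaptivity in \cite{Suzuki,ZW} concern sparse networks or parallel narrow subnetworks. Theorem~\ref{thm:stat} shows that weight decay alone does not replace these restrictions at fixed depth.
\end{remark}

For the embedding, we write a wavelet sum as an average of products of univariate oscillating functions and one slowly varying function. A single shared layer computes all the factors, and a second layer multiplies them. For the entropy bound, we use the fact that networks are differences of convex functions to reduce the variance in a sampling argument. The induction over layers is carried out for $m$ outputs simultaneously. The gain from the second layer carries a factor $m^{-1/2}$, which prevents a third layer from amplifying it.

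Section~\ref{sec:prelim} collects the basic properties of the spaces, and Section~\ref{sec:block} contains the construction with two hidden layers. Section~\ref{sec:entropy} proves Theorem~\ref{thm:entropy}. Theorems~\ref{thm:embedding} and~\ref{thm:approx} are proved in Section~\ref{sec:embedding}, and Theorem~\ref{thm:stat} in Section~\ref{sec:stat}. Section~\ref{sec:conclusion} lists the cases that remain open.

The constants in $\lesssim$, $\gtrsim$, and $\simeq$, and the generic constants $C,c>0$, may depend on the dimension, the depth, the domain, the indices of the spaces, and fixed auxiliary functions. They never depend on a width.

\section{Preliminaries}\label{sec:prelim}

\subsection{Network spaces}
With $\vartheta:=2/(L+1)$, we have
\begin{equation}\label{eq:calculus}
\Bigl\|\sum_jf_j\Bigr\|_{\W_L}^\vartheta\leq\sum_j\|f_j\|_{\W_L}^\vartheta,
\qquad \|f\|_{\W_{L+1}}\leq2\|f\|_{\W_L}.
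\end{equation}
For the first inequality, rescale each network so that its layers have equal norms, and place the networks in parallel. The squared Frobenius norms then add. Since $\K_L$ is closed, the inequality extends to uniformly convergent series. The second inequality follows from $f=\sigma(f)-\sigma(-f)$.

We shall need networks with several outputs that share their hidden layers. The following description by square-integrable weights is related to those in \cite{EW,Chen}.

\begin{definition}
Let $\T_0(m)$ be the set of $m$-tuples of functions $\theta\cdot\bar x$ with $|\theta|\leq1$. Let $\T_{L+1}(m)$ be the set of tuples $(f_i)_{i\leq m}$ of the form
\begin{equation}\label{eq:rep}
f_i=\sum_{j=1}^kP_j\rho_{ij}\sigma(g_j),\qquad
\sum_{j=1}^kP_j\rho_{ij}^2\leq1\quad(1\leq i\leq m),
\end{equation}
where $k\geq1$, $P$ is a probability vector, and $(g_j)\in\T_L(k)$. We call $k$ the length of the representation.
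\end{definition}

Selecting $m'$ entries of a tuple in $\T_L(m)$, with repetitions allowed, gives a tuple in $\T_L(m')$. The convex decomposition in the next lemma is well known; see \cite{ZNL}.

\begin{lemma}\label{lem:dc}
We have $\mathcal N_L\subset\T_L(1)$. If $(f_i)\in\T_L(m)$ and $u$ is $f_i$ or $\sigma(f_i)$, then $u$ is $1$-Lipschitz and $|u(0)|\leq1$. Moreover, there is a convex $2$-Lipschitz function $\Phi$ on $\R^d$ such that $\Phi+u$ and $\Phi-u$ are convex.
\end{lemma}

\begin{proof}
Given a nonzero network in $\mathcal N_L$, delete the neurons with zero incoming weights and normalize so that $\|W_l\|_F=1$ for $l<L$. Set $\phi_0:=\bar x$ and $\phi_{l+1}:=\sigma(W_l\phi_l)$. We claim that $(b_i\cdot\phi_l)_{i\leq m}\in\T_l(m)$ whenever $|b_i|\leq1$. This is clear for $l=0$. If $w_j$ are the rows of $W_l$, then $b_i\cdot\phi_{l+1}$ has the form \eqref{eq:rep} with
\[
P_j=|w_j|^2,\qquad \rho_{ij}=b_{ij}/|w_j|,\qquad g_j=w_j\cdot\phi_l/|w_j|.
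\]
The claim and the inclusion follow by induction.

In \eqref{eq:rep} we have $\sum_jP_j|\rho_{ij}|\leq1$. The first two bounds on $u$ are preserved by $\sigma$ and by absolutely convex combinations. So is the property of being a difference $A-B$ of convex $1$-Lipschitz functions, because $\sigma(A-B)=\max\{A,B\}-B$. For $u=A-B$, take $\Phi:=A+B$.
\end{proof}

In particular, $\K_L$ is compact in $C(\overline\Omega)$ and $\|f\|_{L^\infty(\Omega)}\lesssim\|f\|_{\W_L}$.

\subsection{Besov spaces}
The space $B^s_{p,q}(\Omega)$ is defined by restriction from $\R^d$. We call $\psi$ admissible if $\psi(x)=\prod_{i=1}^d\psi_i(x_i)$ with $\psi_i\in C_c^{d+4}(\R)$, and we consider finite sums
\begin{equation}\label{eq:sum}
F(x)=\sum_{\nu\in\Lambda}\lambda_\nu\psi(Rx-\nu),\qquad
\Lambda\subset\Z^d,\quad R\geq1.
\end{equation}
We use two standard facts \cite[Chapter~1]{Triebel}. First, expand a near-minimal extension of $f\in U$ in sufficiently smooth Daubechies wavelets. This writes $f$, as a distribution on $\Omega$, as a series over $R=1,2,4,\ldots$. Each $R$ contributes a bounded number of sums \eqref{eq:sum}, with $\psi$ in a fixed finite set of admissible functions and
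\begin{equation}\label{eq:analysis}
\#\Lambda\leq R^d,\qquad \|\lambda\|_{\ell^p}\lesssim R^{d/p-s}.
\end{equation}
Second, if $\psi\in C_c^\infty(\R^d)$, $R$ is dyadic, and $s>d(1/p-1)_+$, then the atomic decomposition theorem gives
\begin{equation}\label{eq:synthesis}
\|F\|_{B^s_{p,q}(\Omega)}\lesssim R^{s-d/p}\|\lambda\|_{\ell^p}.
\end{equation}

\section{Representation of one wavelet block}\label{sec:block}

This section estimates the cost of a sum \eqref{eq:sum} in terms of its number of terms. Averaging many networks by \eqref{eq:calculus} would be too expensive, so we first find a convex subset of a multiple of $\K_2$.

Choose $\varrho$ with $\Omega\subset B(0,\varrho)$. Let $\pi$ be the finite measure on $\R^{d+1}$ obtained by adding the product measure on $\mathbb S^{d-1}\times[-\varrho,\varrho]$, the length measures on the segments $\{e_i\}\times[-\varrho,\varrho]$, and unit masses at $(0,1)$ and $(e_i,\varrho)$, $1\leq i\leq d$. Let $\HH$ be the Hilbert space of functions
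\[
g(x)=\int\rho(\theta)\sigma(\theta\cdot\bar x)\dd\pi(\theta),\qquad x\in\overline\Omega,
\]
normed by the least possible $\|\rho\|_{L^2(\pi)}$. The point masses ensure that $\HH$ contains the affine functions, and the Cauchy--Schwarz inequality gives $\HH\hookrightarrow\W_1$. Let $\mathcal C$ be the closed absolutely convex hull of $\{\sigma(g):\|g\|_\HH\leq1\}$ in $C(\overline\Omega)$.

\begin{lemma}\label{lem:shared}
We have $\mathcal C\subset C\K_2$. Furthermore, for admissible $\psi$, for $F$ as in \eqref{eq:sum}, and for $u\in C^2(\R)$,
\begin{equation}\label{eq:H}
\|F\|_\HH\lesssim R^{3/2}\|\lambda\|_{\ell^2},\qquad
\|u(x_i)\|_\HH\lesssim\|u\|_{C^2[-\varrho,\varrho]}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\sum_ja_j\sigma(g_j)$ be a finite sum with $\sum_j|a_j|\leq1$, where $g_j$ has a density $\rho_j$ of norm at most one. Partition $\supp\pi$, up to a null set, into finitely many cells $E_l$ of positive measure and small diameter. Pick $\theta_l\in E_l$, and let $\rho_{jl}$ be the mean of $\rho_j$ on $E_l$. Let $W_0$ have the rows $\pi(E_l)^{1/2}\theta_l$, and set
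\[
(W_1)_{jl}:=|a_j|^{1/2}\pi(E_l)^{1/2}\rho_{jl},\qquad
(W_2)_j:=\sgn(a_j)|a_j|^{1/2}.
\]
Then $\|W_0\|_F\leq C$ and $\|W_1\|_F,\|W_2\|_F\leq1$. These networks converge uniformly to $f$ as the diameters tend to zero, which proves the inclusion.

For $g\in C_c^\infty(\R^d)$, Fourier inversion in polar coordinates gives
\[
g(x)=c_d\int_{\mathbb S^{d-1}}g_\omega(\omega\cdot x)\dd\omega,\qquad
g_\omega(b):=\int_\R|t|^{d-1}\widehat g(t\omega)e^{\mathrm itb}\dd t.
\]
As in \cite{MSX} and \cite[Lemma~3.3]{LW}, Taylor's formula at $-\varrho$ writes $g$ on $\Omega$ as an affine function plus
\[
c_d\int_{\mathbb S^{d-1}}\int_{-\varrho}^{\varrho}g_\omega''(b)\sigma(\omega\cdot x-b)\dd b\dd\omega.
\]
By Plancherel's identity, this density has $L^2$ norm $O(\|g\|_{H^{s_1}(\R^d)})$. The affine part therefore obeys the same bound in $L^2(\Omega)$, and hence in $\HH$. By density, $\|g\|_\HH\lesssim\|g\|_{H^{s_1}(\R^d)}$ for all $g\in H^{s_1}(\R^d)$.

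The supports in \eqref{eq:sum} have bounded overlap, so $\|F\|_{H^t}\lesssim R^{t-d/2}\|\lambda\|_{\ell^2}$ for $t=0$ and $t=d+4$. Interpolation to $t=s_1$ proves the first estimate in \eqref{eq:H}. The second follows from Taylor's formula for $u$ at $-\varrho$.
\end{proof}

The next lemma shows that the cost of a product of bounded factors is controlled by the sum of their costs.

\begin{lemma}\label{lem:product}
Let $A\geq1$. If $u_0,\ldots,u_d\in\HH$ satisfy $|u_i|\leq1$ on $\Omega$ and $\|u_i\|_\HH\leq A$, then $u_0\cdots u_d\in CA\,\mathcal C$.
\end{lemma}

\begin{proof}
By polarization, the product is a fixed linear combination of the powers $y^{d+1}$ with $y=\pm u_0\pm\cdots\pm u_d$. Since $|y|\leq d+1$,
\[
y^{d+1}=d(d+1)\int_0^{d+1}b^{d-1}
\bigl[\sigma(y-b)+(-1)^{d+1}\sigma(-y-b)\bigr]\dd b.
\]
The functions $\pm y-b$ have norm $O(A)$ in $\HH$.
\end{proof}

We also use the classical dual form of Khintchine's inequality. Let $J\subset\Z$ be finite, let $\eta_{i,l}$ be independent uniform signs for $1\leq i\leq d$ and $l\in J$, and put $\eta_\nu:=\prod_i\eta_{i,\nu_i}$ for $\nu\in J^d$.

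\begin{lemma}\label{lem:khintchine}
For every $\lambda\in\R^{J^d}$, there is a random variable $Z$ such that $|Z|\leq3^{d/2}\|\lambda\|_{\ell^2}$ and $\E[Z\eta_\nu]=\lambda_\nu$ for all $\nu\in J^d$.
\end{lemma}

\begin{proof}
The $\eta_\nu$ are orthonormal. For $V=\sum_\nu a_\nu\eta_\nu$, applying the Khintchine and Minkowski inequalities in each of the $d$ groups of signs gives $\|V\|_4^4\leq3^d\|V\|_2^4$. Since $\|V\|_2^2\leq\|V\|_1^{2/3}\|V\|_4^{4/3}$, we obtain $\|a\|_{\ell^2}\leq3^{d/2}\|V\|_1$. The functional $V\mapsto\sum_\nu a_\nu\lambda_\nu$ therefore extends to $L^1$ with norm at most $3^{d/2}\|\lambda\|_{\ell^2}$. Let $Z$ represent the extension.
\end{proof}

Let $c_L:[0,d]\to\R$ be affine on $[0,1]$ and on $[1,d]$, with
\[
c_L(0)=1,\qquad c_L(1)=2,\qquad c_L(d)=s_L.
\]
For $\kappa\geq1$, definition \eqref{eq:sL} gives
\[
c_1(\kappa)=\frac{3+\kappa}2,\qquad
c_L(\kappa)=2+\frac{d(\kappa-1)}{2(d+3)}\quad(L\geq2).
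\]

\begin{proposition}\label{prop:block}
Let $\psi$ be admissible and $0\leq\kappa\leq d$. If $\#\Lambda\leq R^\kappa$ and $|\lambda_\nu|\leq1$ in \eqref{eq:sum}, then $\|F\|_{\W_L}\lesssim R^{c_L(\kappa)}$, uniformly in $\kappa$.
\end{proposition}

\begin{proof}
By \cite[Lemma~3.5]{LW}, we have $\|\psi(R\,\cdot-\nu)\|_{\W_1}\lesssim R$. That lemma is stated for smooth $\psi$, but its constant depends on $\psi$ only through its support and its $C^{d+4}$ norm, so mollification covers admissible $\psi$. Thus $\|F\|_{\W_1}\lesssim R^{1+\kappa}$, while \eqref{eq:H} gives $\|F\|_{\W_1}\lesssim R^{(3+\kappa)/2}$. By \eqref{eq:calculus}, it remains to treat $L=2$ and $\kappa\geq1$.

\textbf{Step 1: Factorization.}
Set $t:=\lfloor R^{(\kappa-1)/(d+3)}\rfloor$, so that $1\leq t\leq R$. Partition $\Z^d$ into the cubes $D_\mu:=t\mu+\{0,\ldots,t-1\}^d$, $\mu\in\Z^d$, and choose $J$ with $\Lambda\subset J^d$. Let $Z_\mu$ be the variable that Lemma~\ref{lem:khintchine} associates with the restriction of $\lambda$ to $D_\mu\cap\Lambda$, extended by zero. Then
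\begin{equation}\label{eq:Z}
|Z_\mu|\lesssim t^{d/2},\qquad \sum_\mu Z_\mu^2\lesssim R^\kappa.
\end{equation}
Choose $b$ with $\supp\psi\subset[-b,b]^d$, and fix an admissible $\chi$ equal to one on $[-b,1+b]^d$. Define
\[
h(x):=\sum_\mu Z_\mu\chi(Rx/t-\mu),\qquad
u_i(x):=\sum_{l\in J}\eta_{i,l}\psi_i(Rx_i-l).
\]
We have $u_1\cdots u_d=\sum_{\nu\in J^d}\eta_\nu\psi(R\,\cdot-\nu)$. If $\nu\in D_\mu$, then $\chi(Rx/t-\mu)=1$ on the support of $\psi(Rx-\nu)$. Consequently,
\begin{equation}\label{eq:factor}
F=\E[h\,u_1\cdots u_d].
\end{equation}

\textbf{Step 2: Cost of the factors.}
Bounded overlap gives $|u_i|\lesssim1$ and $|h|\lesssim t^{d/2}$. By \eqref{eq:H}, \eqref{eq:Z}, and the choice of $t$,
\[
\|u_i\|_\HH\lesssim R^2,\qquad
\|h\|_\HH\lesssim(R/t)^{3/2}R^{\kappa/2}\lesssim t^{d/2}R^2.
\]
Lemma~\ref{lem:product} places every product in \eqref{eq:factor} in $Ct^{d/2}R^2\mathcal C$. This set is convex, so it contains $F$. Lemma~\ref{lem:shared} now gives $\|F\|_{\W_2}\lesssim t^{d/2}R^2\leq R^{c_2(\kappa)}$.
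\end{proof}

\section{Metric entropy at arbitrary depth}\label{sec:entropy}

For a closed cube $Q\subset\R^d$, let $Q':=Q+[-d,d]^d$. We write $\varepsilon_n(\cdot)_Q$ for the entropy numbers of a set of tuples in the norm $\max_i\sup_Q|f_i|$, and we allow real $n\geq1$. Constants in this section may depend on $Q$.

\subsection{Averaging operators adapted to a convex function}
The following construction is a functional version of the approximation of convex bodies by polytopes \cite{Dudley,BI}. We also use Bronshtein's theorem \cite{Bronshtein}: a uniformly bounded, uniformly Lipschitz family of convex functions on a cube has a uniform $\delta$-net of cardinality at most $\exp(C\delta^{-d/2})$.

\begin{lemma}\label{lem:average}
For $R\geq1$, there is a family $\mathcal I_R$ of at most $\exp(CR^d)$ linear operators, each of rank at most $CR^d$ and of the form
\[
Iu(x)=\sum_z\theta_z(x)u(x_z),\qquad x\in Q,\quad x_z\in Q',
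\]
with the following properties.
\begin{enumerate}
\item[(i)] The weights $\theta_z(x)$ are nonnegative, sum to one, and satisfy $\sum_z\theta_z(x)x_z=x$. They vanish unless $|x_z-x|\leq\sqrt d/R$.
\item[(ii)] For every convex $2$-Lipschitz function $\Phi$ on $\R^d$, some $I\in\mathcal I_R$ satisfies $I\Phi-\Phi\leq(d+2)R^{-2}$ on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
First fix $\Phi$. For $z\in R^{-1}\Z^d$, let $x_z$ minimize $\Phi(y)+|y-z|^2/2$ over $\R^d$. Then $z-x_z\in\partial\Phi(x_z)$. Hence $|z-x_z|\leq2$, and monotonicity of the subdifferential gives $|x_z-x_{z'}|\leq|z-z'|$.

Let $\varphi_z$ be the multilinear hat functions of the grid, and put $T(w):=\sum_z\varphi_z(w)x_z$. This map is continuous and satisfies $|T(w)-w|\leq2$. Given $x\in Q$, Brouwer's theorem for $w\mapsto x+w-T(w)$ on the closed ball of radius $2$ about $x$ yields $w$ with $T(w)=x$. Set $\theta_z(x):=\varphi_z(w)$.

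The indices with positive weight are vertices of one grid cell containing $w$. For these indices, $|z-w|$ and $|x_z-x|$ are at most $\sqrt d/R$, which proves (i). They also lie within distance $2+\sqrt d$ of $Q$, which proves the rank bound. The subgradient inequality and $\sum_z\theta_z(x)(x_z-x)=0$ give
\begin{align*}
I\Phi(x)-\Phi(x)
&\leq\sum_z\theta_z(x)(z-x_z)\cdot(x_z-x)\\
&=\sum_z\theta_z(x)\bigl[(z-w)\cdot(x_z-x)-|x_z-x|^2\bigr]\leq dR^{-2}.
\end{align*}

Finally, $I$ reproduces constants, so we may assume that $\Phi(0)=0$. By Bronshtein's theorem, this class of functions contains an $R^{-2}$-net for the uniform norm on $Q'$ with at most $\exp(CR^d)$ members. The operators associated with these members satisfy (ii).
\end{proof}

\subsection{Adding one layer}
The next lemma is the main estimate. Its proof uses Maurey's sampling method, as in the entropy theory of convex hulls \cite{CKP}, and repeated halving of a representation, as in \cite{Matousek,Siegel}. For given $R$, put
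\[
G(\tau):=\bigl(\tau\min\{\tau,R^{-2}\}\bigr)^{1/2}.
\]

\begin{lemma}\label{lem:layer}
Let $R\geq2$ be a power of two, let $n\geq mR^d$, and set $\ell:=\log n$. Suppose that $\varepsilon_n(\T_L(k))_{Q'}<\tau_k$ for $1\leq k\leq R^d$. Then
\[
\varepsilon_{Cn\ell^2}(\T_{L+1}(m))_Q\lesssim\ell^{5/2}\Delta,\qquad
\Delta:=R^{-s_1}+\max_{1\leq k\leq R^d}k^{-1/2}G(\tau_k).
\]
\end{lemma}

\begin{proof}
Fix an $n^{-2}$-dense set $X\subset Q$ with $\#X\lesssim n^{2d}$. Until the end of Step~3, distances are measured by the maximum over $i\leq m$ and $x\in X$.

\textbf{Step 1: Removing a low-dimensional part.}
Let $f$ have a representation \eqref{eq:rep} of length $k$. Put $u_j:=\sigma(g_j)$, and let $\Phi_j$ be its convex function from Lemma~\ref{lem:dc}. For each $i$, choose $I_i\in\mathcal I_R$ adapted to the convex $2$-Lipschitz function $\sum_jP_j\rho_{ij}^2\Phi_j$. Set $v_{ij}:=u_j-I_iu_j$. Jensen's inequality for $\Phi_j\pm u_j$ gives $|v_{ij}|\leq I_i\Phi_j-\Phi_j$. Thus, at every point of $Q$,
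\begin{equation}\label{eq:v}
|v_{ij}|\lesssim R^{-1},\qquad \sum_jP_j\rho_{ij}^2|v_{ij}|\lesssim R^{-2}.
\end{equation}

We approximate $v_{ij}$ in one of two ways.
\begin{enumerate}
\item[(a)] For any $k$, we may take $\tau:=R^{-1}$ and $\widetilde v_{ij}:=0$.
\item[(b)] If $k\leq R^d$, we may take $\tau:=\tau_k$. Choose $(\widetilde g_j)$ within distance $\tau$ of $(g_j)$ on $Q'$ from a fixed net of at most $2^n$ tuples, and put
\[
w_{ij}:=\sigma(\widetilde g_j)-I_i\sigma(\widetilde g_j),\qquad
\widetilde v_{ij}:=\sgn(w_{ij})(|w_{ij}|-2\tau)_+.
\]
\end{enumerate}
In case (b), we have $|w_{ij}-v_{ij}|\leq2\tau$. Hence $\widetilde v_{ij}$ lies between $0$ and $v_{ij}$ and is within $4\tau$ of $v_{ij}$. Set $y_{ij}:=v_{ij}-\widetilde v_{ij}$ and $b:=\min\{\tau,R^{-2}\}$. In both cases, \eqref{eq:v} yields
\begin{equation}\label{eq:y}
|y_{ij}|\lesssim\tau,\qquad
\sum_jP_j\rho_{ij}^2|y_{ij}|\lesssim b,\qquad
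\sum_jP_j\rho_{ij}^2y_{ij}^2\lesssim G(\tau)^2.
\end{equation}

Let $E_i\subset\R^X$ be spanned by the range of $I_i$ and the functions $\widetilde v_{ij}$, $j\leq k$. Then $u_j-y_{ij}\in E_i$. The space $E:=E_1\times\cdots\times E_m$ has dimension $O(n)$ and is determined by the operators $I_i$ and the net element. It therefore belongs to a fixed family of at most $e^{Cn}$ spaces. In case (a), this family does not depend on $k$. By \eqref{eq:y} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:last}
\dist(f,E)\lesssim G(\tau).
\end{equation}

\textbf{Step 2: Shortening the representation.}
We claim that, for every $k'\geq1$, there is a tuple $f'$ such that $f'/(1+C/\ell)$ has a representation \eqref{eq:rep} of length $k'$ and
\begin{equation}\label{eq:shorten}
\dist(f-f',E)\lesssim\ell^{3/2}G(\tau)/\sqrt{k'}.
\end{equation}
Set $B^2:=k'b/(\tau\ell^3)$ and $\rho'_{ij}:=\rho_{ij}\mathbf 1_{\{|\rho_{ij}|\leq B\}}$. By \eqref{eq:y},
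\begin{equation}\label{eq:bias}
\sum_jP_j|\rho_{ij}-\rho'_{ij}|\,|y_{ij}|
\lesssim b/B=\ell^{3/2}G(\tau)/\sqrt{k'}.
\end{equation}

Draw $j_1,\ldots,j_{k'}$ independently from $P$. Bernstein's inequality states that the mean of $k'$ independent copies of a variable bounded by $A$, with second moment at most $V$, deviates from its expectation by
\[
O\bigl(\sqrt{Vt/k'}+At/k'\bigr)
\]
outside an event of probability $2e^{-t}$. We take $t=C\ell$, which permits a union bound over $i\leq m$ and $x\in X$. For the variables $\rho'_{ij}y_{ij}(x)$, we use $A\lesssim B\tau$ and $V\lesssim G(\tau)^2$. For the variables $(\rho'_{ij})^2$, we use $A=V=B^2\leq k'/\ell^3$. Some sample therefore satisfies, for all $i$ and $x\in X$,
\begin{gather*}
\Bigl|\frac1{k'}\sum_{l=1}^{k'}\rho'_{ij_l}y_{ij_l}(x)-\sum_jP_j\rho'_{ij}y_{ij}(x)\Bigr|
\lesssim\frac{\ell^{1/2}G(\tau)}{\sqrt{k'}},\\
\frac1{k'}\sum_{l=1}^{k'}(\rho'_{ij_l})^2\leq1+\frac C\ell.
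\end{gather*}
Put $f'_i:=(k')^{-1}\sum_l\rho'_{ij_l}u_{j_l}$. Since $(g_{j_l})_l\in\T_L(k')$, the second estimate gives the required representation. Since $u_j-y_{ij}\in E_i$, the first estimate and \eqref{eq:bias} give \eqref{eq:shorten}.

\textbf{Step 3: Iteration.}
Starting from any $f\in\T_{L+1}(m)$, apply Step~2 with choice (a) and $k'=R^d$. The error is $O(\ell^{3/2}R^{-s_1})$, because $G(R^{-1})=R^{-3/2}$. Then use choice (b) with $k'=k/2$ for $k=R^d,R^d/2,\ldots,2$, rescaling the current tuple each time. At length one, use \eqref{eq:last} with choice (b).

There are $O(\ell)$ steps, so the product of the factors $1+C/\ell$ is bounded. Adding the spaces from all steps, we find that $f$ is within $O(\ell^{5/2}\Delta)$ of a member of a fixed family of at most $e^{Cn\ell}$ spaces of dimension $O(n\ell)$. The tuples $f$ are uniformly bounded, and hence so are their nearest points in these spaces. A bounded ball in each space has an $n^{-2}$-net of cardinality at most $e^{Cn\ell^2}$.

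We can thus partition $\T_{L+1}(m)$ into at most $e^{Cn\ell^2}$ sets of diameter $O(\ell^{5/2}\Delta+n^{-2})$ on $X$. All entries are $1$-Lipschitz, so the same diameter bound holds on $Q$. Finally, $n^{-2}\leq R^{-s_1}\leq\Delta$.
\end{proof}

\subsection{Induction over the depth}
The following estimate is preserved by Lemma~\ref{lem:layer}.

\begin{proposition}\label{prop:vector}
Let $d\geq3$ and $L\geq0$. There is $C=C(d,L)$ such that, for every cube $Q$ and all $N\geq m\geq1$,
\begin{equation}\label{eq:vector}
\varepsilon_N(\T_L(m))_Q\lesssim(\log2N)^C
\left[\Bigl(\frac mN\Bigr)^{s_1/d}+m^{-1/2}\Bigl(\frac mN\Bigr)^{s_2/d}\right].
\end{equation}
For $L\leq1$, the second term may be omitted.
\end{proposition}

\begin{proof}
Discretizing the coefficients gives
\begin{equation}\label{eq:base}
\varepsilon_N(\T_0(m))_Q\lesssim2^{-N/(m(d+1))},
\end{equation}
which settles $L=0$. Let $R\geq2$ be a power of two. If $n=C_1mR^d\log R$ with $C_1$ large, then \eqref{eq:base} allows $\tau_k=R^{-s_1}$ in Lemma~\ref{lem:layer}. Hence
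\begin{equation}\label{eq:first}
\varepsilon_{Cn\ell^2}(\T_1(m))_Q\lesssim\ell^{5/2}R^{-s_1}.
\end{equation}

Now assume \eqref{eq:vector} at depth $L$ for every cube, and take $n=mR^d$. We may use $\tau_k=C\ell^C(\tau_k'+\tau_k'')$, where
\[
\tau'_k:=(k/n)^{s_1/d},\qquad \tau''_k:=k^{-1/2}(k/n)^{s_2/d}.
\]
The function $G$ is increasing and satisfies $G(A\tau)\leq AG(\tau)$ for $A\geq1$, so the two terms can be treated separately. Since $d\geq3$, we have
\begin{equation}\label{eq:order}
d/2<s_2<s_1\leq d.
\end{equation}
For $1\leq a\leq2$, bounding the minimum by a weighted geometric mean gives $G(\tau)\leq\tau^{a/2}R^{a-2}$. We choose $a=d/s_1$, for which $2-a=6/(d+3)$, and obtain
\[
k^{-1/2}G(\tau_k')\leq n^{-1/2}R^{-6/(d+3)}=m^{-1/2}R^{-s_2}.
\]
For the other term, $G(\tau)\leq\tau$ and \eqref{eq:order} give
\[
k^{-1/2}G(\tau''_k)\leq k^{s_2/d-1}n^{-s_2/d}\leq n^{-s_2/d}\leq m^{-1/2}R^{-s_2}.
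\]
Lemma~\ref{lem:layer} therefore yields
\begin{equation}\label{eq:next}
\varepsilon_{Cn\ell^2}(\T_{L+1}(m))_Q\lesssim\ell^C\bigl(R^{-s_1}+m^{-1/2}R^{-s_2}\bigr).
\end{equation}

Given $N\geq m$, choose the largest dyadic $R\geq2$ with $C_2mR^d(\log2N)^3\leq N$. For large $C_2$, the entropy indices in \eqref{eq:first} and \eqref{eq:next} are at most $N$, and these estimates give the assertions at depths $1$ and $L+1$. If no such $R$ exists, then $m/N\gtrsim(\log2N)^{-3}$, and the assertions follow from uniform boundedness.
\end{proof}

For the lower bounds, we fix a smooth admissible $\psi$ with $0\leq\psi\leq1$, equal to one on $[-1/8,1/8]^d$ and supported in $[-1/4,1/4]^d$. For large $R$, we choose $\Lambda_R\subset\Z^d$ with $cR^d\leq\#\Lambda_R\leq R^d$ such that the functions $\psi_\nu:=\psi(R\,\cdot-\nu)$, $\nu\in\Lambda_R$, are supported in $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
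The upper bound follows from Lemma~\ref{lem:dc} and Proposition~\ref{prop:vector} with $m=1$ and $Q\supset\Omega$.

The Varshamov--Gilbert bound provides a family $\mathcal P_R$ of at least $e^{cR^d}$ sums $\sum_{\nu\in\Lambda_R}\pm\psi_\nu$, any two of which differ in a fixed proportion of their signs. Their mutual distances in $L^1(\Omega)$, and hence in $L^r(\Omega)$, are bounded below. Proposition~\ref{prop:block} gives $\mathcal P_R\subset CR^{s_L}\K_L$. Choosing $R^d$ to be a large multiple of $n$ proves the lower bound.
\end{proof}

\section{Embedding, approximation, and sharpness}\label{sec:embedding}

\subsection{The upper estimates}
Let $f\in U$. In each sum of its wavelet expansion, order the coefficients by decreasing modulus and group those of ranks $K,\ldots,2K-1$, for dyadic $K\leq R^d$. This produces $O(\log2R)$ blocks at scale $R$. Write $K=R^\kappa$, with $\kappa=0$ if $R=1$. By \eqref{eq:analysis}, the coefficients of the corresponding block $F$ are $O(R^{(d-\kappa)/p-s})$. Proposition~\ref{prop:block} and bounded overlap give
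\begin{equation}\label{eq:blocks}
\|F\|_{\W_L}\lesssim R^{c_L(\kappa)+(d-\kappa)/p-s},\qquad
\|F\|_{L^r}\lesssim R^{-\alpha(\kappa)},
\end{equation}
where $\alpha(\kappa):=s-(d-\kappa)(1/p-1/r)$.

The first exponent is affine on $[0,1]$ and on $[1,d]$, so its maximum is $S_L(p)-s$. If this is negative, the blocks sum uniformly, and \eqref{eq:calculus} gives $\|f\|_{\W_L}\lesssim1$. This proves the positive part of Theorem~\ref{thm:embedding}.

Now assume the hypotheses of Theorem~\ref{thm:approx}. Then $\alpha\geq\alpha_0>0$ on $[0,d]$. The entries of \eqref{eq:beta} are the values of $[c_L(\kappa)+(d-\kappa)/r]/\alpha(\kappa)$ at $\kappa=0,1,d$. Therefore
\begin{equation}\label{eq:balance}
c_L(\kappa)+(d-\kappa)/p-s\leq(\beta-1)\alpha(\kappa)
\end{equation}
at these three points, with equality at one of them. By piecewise affinity, \eqref{eq:balance} holds on $[0,d]$. Since $s<S_L(p)$, it also shows that $\beta>1$.

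Let $g$ be the sum of the blocks with $R^{-\alpha(\kappa)}>\delta$. There are $O(|\log\delta|^2)$ such blocks, and each has quasi-norm $O(\delta^{1-\beta})$ by \eqref{eq:blocks} and \eqref{eq:balance}. Thus \eqref{eq:calculus} gives $\|g\|_{\W_L}\lesssim\delta^{1-\beta}|\log\delta|^{L+1}$. The remaining blocks satisfy
\[
\|f-g\|_{L^r}\lesssim\sum_{j\geq0}(j+1)\min\{\delta,2^{-j\alpha_0}\}
\lesssim\delta|\log\delta|^2.
\]
Replacing $\delta$ by $c\delta|\log\delta|^{-2}$ proves the upper bound in Theorem~\ref{thm:approx}.

\subsection{Sharpness}
The three exponents come from a single bump, a row of bumps, and a full grid of bumps.

\begin{lemma}\label{lem:hard}
Under the assumptions of Theorem~\ref{thm:approx}, for every sufficiently small $\delta$ there is $f\in U$ such that $\|f\|_{L^r}\lesssim\delta$ and
\[
\|f-g\|_{L^r}\leq\delta\quad\Longrightarrow\quad
\|g\|_{\W_L}\gtrsim\delta^{1-\beta}|\log\delta|^{-C}.
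\]
\end{lemma}

\begin{proof}
Let $R$ be large and dyadic. For each $\kappa\in\{0,1,d\}$, we find a sum $F$ of at most $R^\kappa$ functions $\pm\psi_\nu$ such that
\begin{equation}\label{eq:hard}
\|F-g\|_{L^r}\leq cR^{-(d-\kappa)/r}\quad\Longrightarrow\quad
\|g\|_{\W_L}\gtrsim R^{c_L(\kappa)}(\log R)^{-C}.
\end{equation}

\textbf{Step 1: The cases $\kappa=0$ and $\kappa=1$.}
Let $F:=\sum_{i=1}^K\psi_{\nu_0+ie_1}$, where $K\simeq R^\kappa$, $K\leq R^\kappa$, and the centers $z_i:=(\nu_0+ie_1)/R$ lie in a fixed compact cube in $\Omega$. Put $v:=e_1/(2R)$. For $|y|_\infty\leq1/(8R)$, define
\[
D_yg:=\sum_{i=1}^K\bigl[2g(z_i+y)-g(z_i+y+v)-g(z_i+y-v)\bigr].
\]
Then $D_yF=2K$. For $g\in\mathcal N_L$, each second difference is bounded in modulus by that of the function $\Phi$ in Lemma~\ref{lem:dc}. The second differences of $\Phi$ along a progression of step $v$ are nonnegative, and their sum telescopes to at most $4|v|$. By closure and homogeneity, $|D_yg|\leq2\|g\|_{\W_L}/R$ for all $g\in\W_L$.

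As $y$ varies, the evaluation points cover a set of measure $O(KR^{-d})$ with bounded multiplicity. Averaging over $y$ and applying H\"older's inequality, we obtain
\[
2K\leq2\|g\|_{\W_L}/R+CK(R^d/K)^{1/r}\|F-g\|_{L^r}.
\]
For small $c$, the hypothesis of \eqref{eq:hard} therefore forces $\|g\|_{\W_L}\gtrsim KR\simeq R^{c_L(\kappa)}$.

\textbf{Step 2: The case $\kappa=d$.}
Choose $c$ so that the members of $\mathcal P_R$ are $4c$-separated in $L^r$, and choose $n\simeq R^d$ with $2^n<\#\mathcal P_R$. If each member has an approximant in $M\K_L$ with error at most $c$, then these approximants are $2c$-separated. Hence $M\varepsilon_n(\K_L)_{L^r}\geq c$. By Theorem~\ref{thm:entropy}, some $F\in\mathcal P_R$ satisfies \eqref{eq:hard}.

\textbf{Step 3: Normalization.}
Take $\kappa\in\{0,1,d\}$ with equality in \eqref{eq:balance}. By \eqref{eq:synthesis}, the function $f:=c'R^{(d-\kappa)/p-s}F$ belongs to $U$ for small $c'>0$, and $\|f\|_{L^r}\lesssim R^{-\alpha(\kappa)}$. Let $R$ be the largest dyadic number with $cc'R^{-\alpha(\kappa)}\geq\delta$. Rescaling \eqref{eq:hard} proves the lemma.
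\end{proof}

The lemma completes the proof of Theorem~\ref{thm:approx}. Finally, let $s<S_L(p)$ and choose $s'$ with $\max\{s,d/p\}<s'<S_L(p)$. The lemma, applied with smoothness $s'$ and $r=\infty$, shows that the unit ball of $B^{s'}_{p,q}(\Omega)$ is not bounded in $\W_L$. Since $B^{s'}_{p,q}(\Omega)\hookrightarrow B^s_{p,q}(\Omega)$, this completes the proof of Theorem~\ref{thm:embedding}.

\section{Estimation with weight decay}\label{sec:stat}

A small budget cannot approximate the functions in Lemma~\ref{lem:hard}, whereas a budget that is large enough for them also fits the noise. We now make this comparison quantitative.

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Write $\|\cdot\|$ for the $L^2(\Omega)$ norm and set $a:=d/s_L<2$. Fix $a'\in(a,2)$. By Theorem~\ref{thm:entropy} and Dudley's entropy bound \cite[Chapter~2]{GN}, the expected modulus of continuity of $\xi$ on $\K_L$ at small distance $u$ is $O(u^{1-a/2}|\log u|^C)$. We use a version of $\xi$ that is linear on $\W_L$ and continuous on each $M\K_L$, so the maximizers exist. Summation over dyadic $u$ and Gaussian concentration give a random variable $\Xi$ with finite moments of all orders such that
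\begin{equation}\label{eq:noise}
|\xi(g-g')|\leq\Xi M^{a'/2}\|g-g'\|^{1-a'/2}
\qquad(M>0,\ g,g'\in M\K_L).
\end{equation}
The second quantity in the theorem is at most the first. It suffices to bound the first from above and the second from below.

\textbf{Step 1: The upper bound.}
Define $\delta$ by $N=\delta^{-2-a\beta}$, so that $\delta^2=N^{-\gamma}$, and set $M:=2M_L(\delta)=\delta^{1-\beta+o(1)}$. For $f\in U$, choose $g\in M\K_L$ with $\|f-g\|\leq\delta$. The definition of the estimator gives
\[
\|\widehat f_M-f\|^2\leq\delta^2+2N^{-1/2}\xi(\widehat f_M-g).
\]
Using \eqref{eq:noise} and $\|\widehat f_M-g\|\leq\|\widehat f_M-f\|+\delta$, we obtain
\[
\|\widehat f_M-f\|^2\lesssim\delta^2+\bigl(\Xi^2M^{a'}/N\bigr)^{2/(2+a')}.
\]
Since $M^a/N=\delta^{2+a+o(1)}$, taking expectations and letting $a'$ approach $a$ proves the upper bound.

\textbf{Step 2: The lower bound.}
Fix $0<\beta'<\beta$, define $\delta$ by $N=\delta^{-2-a\beta'}$, and take $f$ from Lemma~\ref{lem:hard}. Suppose that $\|\widehat f_M-f\|\leq\delta$ for some $M$. Set
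\[
T:=M/\delta,\qquad z:=T^a/(N\delta^2)=T^a\delta^{a\beta'}.
\]
The lemma gives $T\geq\delta^{-\beta+o(1)}$. For large $N$, it follows that $M\geq1$ and $z\geq T^\theta$, where $\theta>0$ depends only on $a,\beta,\beta'$. Since $\|f\|$ and $\|\widehat f_M\|$ are $O(\delta)$, estimate \eqref{eq:noise} yields
\begin{equation}\label{eq:value}
2Y(\widehat f_M)-\|\widehat f_M\|^2
\lesssim\delta^2\bigl(1+\Xi z^{1/2}T^{(a'-a)/2}\bigr).
\end{equation}

For each large dyadic $R$, the variables $Y(\psi_\nu)$, $\nu\in\Lambda_R$, are independent Gaussians with standard deviation comparable to $N^{-1/2}R^{-d/2}$. Each exceeds its standard deviation in modulus with probability at least $0.3$. By Hoeffding's inequality,
\begin{equation}\label{eq:fit}
\sum_{\nu\in\Lambda_R}|Y(\psi_\nu)|\geq A_R:=cN^{-1/2}R^{d/2}
\end{equation}
outside an event of probability $e^{-cR^d}$. With probability tending to one, \eqref{eq:fit} thus holds for all dyadic $R\geq\log N$ simultaneously. On this event, the function
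\[
g_R:=A_R\sum_{\nu\in\Lambda_R}\sgn(Y(\psi_\nu))\psi_\nu
\]
satisfies $\|g_R\|\leq A_R$ and $2Y(g_R)-\|g_R\|^2\geq A_R^2$. Proposition~\ref{prop:block} gives $\|g_R\|_{\W_L}\leq CA_RR^{s_L}$.

Choose the largest dyadic $R$ with $CA_RR^{s_L}\leq M$. Since $M\geq1$, we have $R\geq\log N$ for large $N$, and
\[
A_R^2\simeq(M^a/N)^{2/(2+a)}=\delta^2z^{2/(2+a)}.
\]
Comparing $g_R$ with the maximizer in \eqref{eq:value} gives
\[
z^{2/(2+a)}\lesssim1+\Xi z^{1/2}T^{(a'-a)/2}.
\]
We have $2/(2+a)>1/2$, $z\geq T^\theta$, and $T\geq1/\delta$. If $a'$ is sufficiently close to $a$, this inequality forces $\Xi$ to exceed a fixed positive power of $1/\delta$. The probability of that event tends to zero, and the event does not depend on $M$.

With probability tending to one, therefore, $\|\widehat f_M-f\|^2>\delta^2=N^{-2/(2+a\beta')}$ for every $M\geq0$. Letting $\beta'$ approach $\beta$ completes the proof.
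\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $d\geq3$, we have determined the Besov embedding threshold and the entropy exponent of ReLU networks with weight decay at every fixed depth, together with the approximation and estimation exponents below that threshold. All four depend on the depth only through the index $s_L$, which equals $(d+3)/2$ for one hidden layer and $d/2+6/(d+3)$ for two or more.

We have not determined the logarithmic factors or the behavior at $s=S_L(p)$. In dimension two, Proposition~\ref{prop:block} and the positive embedding remain valid, but \eqref{eq:order} fails and the sharp index is left open. Our estimates are not uniform in $L$, and Theorem~\ref{thm:stat} concerns global optimizers. Networks whose depth grows with the accuracy, and the solutions found by gradient descent, require further study.

\begin{thebibliography}{99}

\bibitem{Bronshtein} E. M. Bronshtein, \emph{$\varepsilon$-entropy of convex sets and functions}, Siberian Math. J. 17 (1976), 393--398.

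\bibitem{BI} E. M. Bronshtein and L. D. Ivanov, \emph{The approximation of convex sets by polyhedra}, Siberian Math. J. 16 (1975), 852--853.

\bibitem{CKP} B. Carl, I. Kyrezi, and A. Pajor, \emph{Metric entropy of convex hulls in Banach spaces}, J. London Math. Soc. 60 (1999), 871--896.

\bibitem{Chen} Z. Chen, \emph{Neural Hilbert ladders: multi-layer neural networks in function space}, J. Mach. Learn. Res. 25 (2024).

\bibitem{DJ} D. L. Donoho and I. M. Johnstone, \emph{Minimax estimation via wavelet shrinkage}, Ann. Statist. 26 (1998), 879--921.

\bibitem{Dudley} R. M. Dudley, \emph{Metric entropy of some classes of sets with differentiable boundaries}, J. Approx. Theory 10 (1974), 227--236.

\bibitem{EW} W. E and S. Wojtowytsch, \emph{On the Banach spaces associated with multi-layer ReLU networks}, arXiv:2007.15623.

\bibitem{GN} E. Gin\'e and R. Nickl, \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}, Cambridge University Press, 2016.

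\bibitem{GRS} N. Golowich, A. Rakhlin, and O. Shamir, \emph{Size-independent sample complexity of neural networks}, Inf. Inference 9 (2020), 473--504.

\bibitem{JWY} Y. Jiao, Y. Wang, and Y. Yang, \emph{Approximation bounds for norm constrained neural networks with applications to regression and GANs}, arXiv:2201.09418.

\bibitem{LY} X. Li and Y. Yang, \emph{Error bounds in Sobolev norms for approximations with norm constrained ReLU neural networks}, arXiv:2609.19937.

\bibitem{LW} Y. Li and Y. Wang, \emph{Sharp embeddings between quasi-Banach Besov spaces and shallow ReLU variation spaces}, arXiv:2609.00680.

\bibitem{MSX} T. Mao, J. W. Siegel, and J. Xu, \emph{Approximation rates for shallow ReLU$^k$ neural networks on Sobolev spaces via the Radon transform}, arXiv:2408.10996.

\bibitem{Matousek} J. Matou\v sek, \emph{Improved upper bounds for approximation by zonotopes}, Acta Math. 177 (1996), 55--73.

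\bibitem{NN} J. Nakhleh and R. D. Nowak, \emph{Deep neural variation spaces: a unifying perspective on depth and complexity}, arXiv:2607.05546.

\bibitem{NTS} B. Neyshabur, R. Tomioka, and N. Srebro, \emph{Norm-based capacity control in neural networks}, Conference on Learning Theory, 2015.

\bibitem{Ongie} G. Ongie, R. Willett, D. Soudry, and N. Srebro, \emph{A function space view of bounded norm infinite width ReLU nets: the multivariate case}, arXiv:1910.01635.

\bibitem{PN} R. Parhi and R. D. Nowak, \emph{Near-minimax optimal estimation with shallow ReLU neural networks}, IEEE Trans. Inform. Theory 69 (2023), 1125--1140.

\bibitem{Parkinson} S. Parkinson, G. Ongie, R. Willett, O. Shamir, and N. Srebro, \emph{Depth separation in norm-bounded infinite-width neural networks}, arXiv:2402.08808.

\bibitem{Savarese} P. Savarese, I. Evron, D. Soudry, and N. Srebro, \emph{How do infinite width bounded norm networks look in function space?}, arXiv:1902.05040.

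\bibitem{Siegel} J. W. Siegel, \emph{Optimal approximation of zonoids and uniform approximation by shallow neural networks}, Constr. Approx. (2025).

\bibitem{SX} J. W. Siegel and J. Xu, \emph{Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks}, Found. Comput. Math. 24 (2024), 481--537.

\bibitem{Suzuki} T. Suzuki, \emph{Adaptivity of deep ReLU network for learning in Besov and mixed smooth Besov spaces: optimal rate and curse of dimensionality}, International Conference on Learning Representations, 2019.

\bibitem{Triebel} H. Triebel, \emph{Theory of Function Spaces III}, Birkh\"auser, 2006.

\bibitem{YZ1} Y. Yang and D.-X. Zhou, \emph{Optimal rates of approximation by shallow ReLU$^k$ neural networks and applications to nonparametric regression}, Constr. Approx. (2025).

\bibitem{YZ2} Y. Yang and D.-X. Zhou, \emph{Nonparametric regression using over-parameterized shallow ReLU neural networks}, J. Mach. Learn. Res. 25 (2024).

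\bibitem{ZW} K. Zhang and Y.-X. Wang, \emph{Deep learning meets nonparametric regression: are weight-decayed DNNs locally adaptive?}, International Conference on Learning Representations, 2023.

\bibitem{ZNL} L. Zhang, G. Naitzat, and L.-H. Lim, \emph{Tropical geometry of deep neural networks}, International Conference on Machine Learning, 2018.

\end{thebibliography}

\end{document}
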